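# Critical graphs without long induced paths: unavoidable subgraphs and a dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hell and Huang proved that for every $k$ there are finitely many $k$-vertex-critical $(P_6,C_4)$-free graphs. We determine all graphs $H$ such that there are finitely many $k$-vertex-critical $(P_t,H)$-free graphs for all $k$ and $t$. They are the induced subgraphs of the graphs obtained from a complete bipartite graph by attaching one pendant vertex to each side and adding isolated vertices. Finiteness follows from a Ramsey-type theorem: every large $k$-vertex-critical graph contains a long induced path, a large induced half graph, or a large induced "linked biclique". This also holds for minimal obstructions to list colouring and list homomorphism.

## 1. Introduction

Graphs are finite and simple. A graph *contains* $H$ if it has an induced subgraph isomorphic to $H$, and is *$H$-free* otherwise. We write $|G|$ for the number of vertices, $+$ for disjoint union, and $mX$ for the disjoint union of $m$ copies of $X$. Vertex sets are *anticomplete* if they are disjoint and no edge joins them. A graph is *$k$-critical* if it has chromatic number $k$ and all its proper induced subgraphs are $(k-1)$-colourable. A *chain graph* is a $2P_2$-free bipartite graph.

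### Previous results

Hell and Huang [5] proved that for every $k$ there are finitely many $k$-critical $(P_6,C_4)$-free graphs. To our knowledge, the strongest later results that hold for every $k$ and exclude bipartite graphs give finiteness for the following classes.

- **$(P_t,K_{s,s})$-free graphs**, for all $s,t$ (Kamiński and Pstrucha [8]). Their theorem also covers list homomorphisms.
- **$(P_4+sP_1)$-free graphs**, for all $s$ (Rzążewski [9]). His theorem also covers list colouring.
- **$(P_5,H)$-free graphs**, for every chain graph $H$ (Beaton and Cameron [1]). This extends earlier cases, such as Jooken's theorem for the chair [7].

For $k=4$, Chudnovsky, Goedgebeur, Schaudt and Zhong [2] proved that there are finitely many 4-critical $H$-free graphs exactly when $H$ is an induced subgraph of $P_6$, $2P_3$ or some $P_4+sP_1$.

We use two known negative results. There are infinitely many 5-critical $2P_2$-free graphs (Hoàng et al. [6]). There are also infinitely many 4-critical $(P_{11},K_3)$-free graphs (Zhou et al. [11]).

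### New results

Let $R_s$ be obtained from $K_{s,s}$ by attaching a pendant vertex to one vertex on each side, and then adding $s$ isolated vertices. Call a graph *tame* if it is an induced subgraph of some $R_s$.

**Theorem 1.** Let $H$ be a graph.

(a) If $H$ is tame, then for all $k$ and $t$ there are finitely many $k$-critical $(P_t,H)$-free graphs.

(b) If $H$ is triangle-free and not tame, then for all $k\ge5$ and $t\ge8$ there are infinitely many.

(c) For each $t\ge 11$, the number of $k$-critical $(P_t,H)$-free graphs is finite for every $k$ if and only if $H$ is tame.

Part (a) contains the theorem of Hell and Huang. It also contains the finiteness theorems for critical graphs in [8] and [9], because $K_{s,s}$ and $P_4+sP_1$ are tame and $P_{2s+4}$ contains $P_4+sP_1$. Further cases, now covered for every $t$, include the chair, the banner and $K_{s,s}+sP_1$. By (c), no other graph $H$ works for all $k$ and $t$.

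We prove (a) in a more general setting. Fix a nonempty graph $T$, whose vertices we call *colours*. Given lists $L(x)\subseteq V(T)$ for $x\in V(G)$, an *$L$-colouring* is a homomorphism $\varphi:G\to T$ with $\varphi(x)\in L(x)$ for all $x$. The pair $(G,L)$ is a *$T$-obstruction* if $G$ has no $L$-colouring but every proper induced subgraph has one. For $k\geq 2$, a $k$-critical graph with full lists is a $K_{k-1}$-obstruction.

We need two families of graphs.

- The *half graph* $H_n$ has vertices $a_1,\dots,a_n,b_1,\dots,b_n$, and its edges are the pairs $a_ib_j$ with $i\le j$.
- For $\ell\ge2$, take $n$ disjoint paths of length $\ell$, the $i$th having ends $a_i$ and $b_i$. Adding the edges $a_ib_j$ for all $i\neq j$ gives $B^-_{n,\ell}$. Adding them for all $i,j$ gives $B^+_{n,\ell}$. We call these graphs *linked bicliques of width $n$*.

**Theorem 2.** For every graph $T$ and all positive integers $n,t$, there is a computable $N$ with the following property. If $(G,L)$ is a $T$-obstruction and $|G|>N$, then $G$ contains $P_t$, $H_n$, or a linked biclique of width $n$. If moreover $T$ has no 4-cycle as a subgraph, then $G$ contains $P_t$ or $H_n$.

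**Corollary 3.** For every $T$, there are finitely many $T$-obstructions whose graph lies in any one of the following classes:

(a) the $(P_t,R_s)$-free graphs, for fixed $s,t$;

(b) the $(P_5,H)$-free graphs, for a fixed chain graph $H$;

(c) the $(P_t,H)$-free graphs, for fixed $t$ and a fixed chain graph $H$, provided that $T$ has no 4-cycle as a subgraph.

Part (a) extends the list versions of the finiteness theorems in [8] and [9]. Part (b) extends the theorem of [1] to list homomorphisms. Part (c) with $T=K_3$ shows that **there are finitely many 4-critical $(P_t,H)$-free graphs for every $t$ and every chain graph $H$**. In particular, the condition $k\ge5$ in Theorem 1(b) is necessary.

### Plan and conventions

In Sections 2–4 we fix $T,n,t$, put $q=|T|$, and say *obstruction* for $T$-obstruction. The graph of an obstruction is connected. Its chromatic number is at most $q+1$, since deleting a vertex leaves a graph with a homomorphism to $T$.

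Let $\mathcal C$ be the hereditary class of graphs that avoid the outcomes of Theorem 2. Thus graphs in $\mathcal C$ are $(P_t,H_n)$-free and, if $T$ has a 4-cycle, contain no linked biclique of width $n$.

A finite family $\mathcal F$ of graphs is *unavoidable* if, for every sufficiently large obstruction $(G,L)$ with $G\in\mathcal C$, the graph $G$ contains a member of $\mathcal F$. The main step shows that if $\mathcal F$ is unavoidable, then so is $\{mX:X\in\mathcal F\}$. Iterating this produces deeply nested anticomplete connected sets, and these force a long induced path or a half graph.

Three ingredients have familiar origins. The directed paths in Section 2 resemble the propagation paths of [2]. The symmetry argument in Section 3 is a finite form of a standard argument from stability theory [10]. The use of increasing induced paths in Section 4 is in the spirit of [4].

## 2. Localising an obstruction

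An edge $xy$ is *$L$-active* if $|L(x)|,|L(y)|\ge2$ and there are $c\in L(x)$ and $c'\in L(y)$ with $cc'\notin E(T)$. Here $c=c'$ is allowed.

**Lemma 4.** Let $h\ge2$, and let $(G,L)$ be an obstruction with $|G|\ge(q+1)h$. Then there is an obstruction $(J,L')$ such that $J$ is an induced subgraph of $G$, $|J|\ge h$, and any two vertices of $J$ are joined in $G$ by a path of at most $h$ edges, all of them $L$-active.

*Proof.* Since $|G|\ge3$, minimality shows that no list is empty. Let $Z$ be the set of vertices with lists of size one. The forced assignment on $Z$ is a colouring of $G[Z]$, since otherwise two vertices would already be uncolourable.

Put $G_0=G-Z$. For $x\in V(G_0)$, let $L_0(x)$ consist of the colours in $L(x)$ that are adjacent in $T$ to the colour of every neighbour of $x$ in $Z$. A set $X\subseteq V(G_0)$ is $L_0$-colourable exactly when $X\cup Z$ is $L$-colourable. Hence $(G_0,L_0)$ is an obstruction.

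For each $x\in V(G_0)$ and $c\in L(x)\setminus L_0(x)$, choose a neighbour of $x$ in $Z$ that excludes $c$. The chosen vertices together with $V(G_0)$ are not $L$-colourable, so they make up all of $V(G)$. Thus $|G|\le(q+1)|G_0|$, and so $|G_0|\ge h$.

Let $v,w$ be distinct vertices of $G_0$. Take $L_0$-colourings $\alpha$ of $G_0-w$ and $\beta$ of $G_0-v$. Draw an arc $x\to y$ whenever
$$xy\in E(G_0),\quad x\ne w,\quad y\ne v,\quad \alpha(x)\beta(y)\notin E(T).$$
Every arc is an $L$-active edge. There is a directed path from $v$ to $w$. Otherwise we could colour $G_0$ by using $\alpha$ on the vertices reachable from $v$ and $\beta$ on the rest.

If for every pair $v,w$ there is such a path of length at most $h$, take $(J,L')=(G_0,L_0)$.

Otherwise, for some pair, a shortest directed path $v=x_0,x_1,\dots,x_r=w$ has $r>h$. Let $J=G[\{x_1,\dots,x_h\}]$, with lists
$$L'(x_1)=\{\alpha(x_1)\},\qquad L'(x_h)=\{\beta(x_h)\},\qquad L'(x_i)=\{\alpha(x_i),\beta(x_i)\}\quad(1<i<h).$$
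If $x_i$ receives $\alpha(x_i)$, then $x_{i+1}$ cannot receive $\beta(x_{i+1})$. By induction along the path, $J$ is not $L'$-colourable.

To colour $J-x_j$, use $\alpha$ before $x_j$ and $\beta$ after it. A violated edge would give an arc $x_i\to x_{i'}$ with $i<j<i'$, which is impossible on a shortest path. So $(J,L')$ is an obstruction. Subpaths of $x_1\cdots x_h$ provide the required active paths. ∎

## 3. Replication

**Lemma 5.** If $\mathcal F$ is unavoidable, then so is $\{mX:X\in\mathcal F\}$, for every $m$.

*Proof.* We may assume $m\ge\max(2n,q+2)$. Let $p\ge2$ bound the orders of the members of $\mathcal F$. Choose $h_0\ge2$ such that every obstruction with graph in $\mathcal C$ and at least $h_0$ vertices contains a member of $\mathcal F$. Put $h=(p+q)h_0$.

Call a vertex set $Y$ *$L$-good* if $2\le|Y|\le h$, the graph $G[Y]$ contains a member of $\mathcal F$, and the $L$-active edges of $G[Y]$ form a connected spanning subgraph of $G[Y]$.

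**(1)** *Every obstruction $(G,L)$ with $G\in\mathcal C$ and $|G|>h$ has an $L$-good set.*

Apply Lemma 4 with parameter $h_0$. The resulting graph $J$ contains a member of $\mathcal F$. Choose between $2$ and $p$ vertices of $J$ that include a copy of this member. Join one of them to each of the others by an active path of length at most $h_0$. The union of these paths is $L$-good. This proves (1).

Let $d$ be large enough, in terms of $h,q,m$ only, for the use of Ramsey's theorem in Step 3. Let $(G,L)$ be a sufficiently large obstruction with $G\in\mathcal C$.

**Step 1: a bounded set of representatives.** For $A\subseteq V(G)$, write $x\equiv_A x'$ if either $x=x'$, or both vertices lie outside $A$ and have the same list under $L$ and the same neighbours in $A$. This equivalence relation has at most $|A|+2^{q+|A|}$ classes.

An *$A$-copy* of a vertex set $Y$ is a set $Y'$ for which there is an isomorphism $f:G[Y]\to G[Y']$ with $f(y)\equiv_A y$ for all $y\in Y$. Being an $A$-copy is an equivalence relation on the sets of size at most $h$. Its number of classes is bounded in terms of $|A|,h,q$.

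By adding one representative of each class at each stage, we obtain sets
$$\emptyset=A_0\subseteq A_1\subseteq\dots\subseteq A_d$$
such that, for each $i<d$, every set of at most $h$ vertices has an $A_i$-copy inside $A_{i+1}$. The size of $A_d$ is bounded in terms of $d,h,q$. Since $G$ is sufficiently large, $A_d\ne V(G)$. Hence $G[A_d]$ has an $L$-colouring $\psi$.

**Step 2: smaller lists.** For $0\le i<d$ and $x\in V(G)$, put
$$L_i(x)=\{\psi(x'):x'\in A_{i+1},\ x'\equiv_{A_i}x\}.$$
Then $L_i(x)\subseteq L(x)$, so $G$ is not $L_i$-colourable. On the other hand, every set of at most $h$ vertices is $L_i$-colourable: map it to an $A_i$-copy in $A_{i+1}$ and apply $\psi$.

Therefore a minimal induced subgraph of $G$ that is not $L_i$-colourable has more than $h$ vertices. By (1), there is an $L_i$-good set $Y_i$. Since $L_i$ is constant on the classes of $\equiv_{A_i}$, every $A_i$-copy of $Y_i$ is also $L_i$-good. We may thus assume $Y_i\subseteq A_{i+1}$.

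Every vertex of $Y_i$ lies on an $L_i$-active edge, so its $L_i$-list has size at least two. Vertices of $A_i$ have $L_i$-lists of size one. Hence $Y_i\subseteq A_{i+1}\setminus A_i$.

For each $y\in Y_i$ and $c\in L_i(y)$, choose a *witness* $y^c\in A_{i+1}$ with $y^c\equiv_{A_i}y$ and $\psi(y^c)=c$. The witnesses also lie in $A_{i+1}\setminus A_i$.

**Step 3: making the sets uniform.** Enumerate each $Y_i$. By the pigeonhole principle, restrict to indices $i$ for which the enumerated graphs $G[Y_i]$ and their $L_i$-lists are identical. We then have a graph $W$ on a set $U$, with lists $\Lambda$, and isomorphisms $y_i:W\to G[Y_i]$ such that $L_i(y_i(u))=\Lambda(u)$.

Put
$$I=U\cup\{u^c:u\in U,\ c\in\Lambda(u)\},$$
where the $u^c$ are new symbols. Extend $y_i$ to $I$ by $y_i(u^c)=y_i(u)^c$. The extended map need not be injective. However, its image lies in $A_{i+1}\setminus A_i$, so different indices have disjoint images.

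Colour each pair of indices $i<j$ by the relation
$$\{(a,b)\in I^2:y_i(a)y_j(b)\in E(G)\}.$$
Since $|I|\le h(q+1)$, Ramsey's theorem gives $m$ indices all of whose pairs have the same relation $F$. From now on we use only these indices.

**(2)** *$F$ is irreflexive and symmetric.*

If $(a,a)\in F$, then the vertices $y_i(a)$ form a clique of size $m\ge q+2$, which is impossible. Thus for each $a$ these vertices form an independent set.

Suppose $(a,b)\in F$ and $(b,a)\notin F$. Take indices $i_1<\dots<i_{2n}$. Then $y_{i_{2e-1}}(a)$ is adjacent to $y_{i_{2f}}(b)$ exactly when $e\le f$. These $2n$ vertices induce $H_n$, a contradiction. This proves (2).

**(3)** *If $u,v\in U$ and $(u,v)\in F$, then $cc'\in E(T)$ for all $c\in\Lambda(u)$ and $c'\in\Lambda(v)$.*

Let $i<j$ and $a\in I$. The vertex $y_i(a)$ lies in $A_j$, and each vertex of $Y_j$ has the same neighbours in $A_j$ as its witnesses. So membership in $F$ is unchanged when the second coordinate is replaced by one of its witness symbols. Together with symmetry, this gives
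$$(u,v)\in F\ \Rightarrow\ (u,v^{c'})\in F\ \Rightarrow\ (v^{c'},u)\in F\ \Rightarrow\ (v^{c'},u^c)\in F.$$
Thus $y_i(v^{c'})y_j(u^c)$ is an edge of $G[A_d]$. Its ends have colours $c'$ and $c$ under $\psi$, which proves (3).

**Step 4: the sets $Y_i$ are pairwise anticomplete.** We must show that $F\cap U^2=\emptyset$. Suppose not. All lists $\Lambda(u)$ have size at least two and $T$ has no loops, so (3) gives a 4-cycle in $T$. By the definition of $\mathcal C$, the graph $G$ therefore contains no linked biclique of width $n$.

Let $S$ be the graph on $U$ formed by the edges $uv$ of $W$ with $(u,v)\notin F$. By (3), $S$ includes every $\Lambda$-active edge of $W$, so $S$ is connected.

Choose $(u,v)\in F\cap U^2$ whose distance $\ell$ in $S$ is minimum. By irreflexivity and the definition of $S$, we have $\ell\ge2$. Let $u=u_0,\dots,u_\ell=v$ be a shortest path in $S$.

By the minimality of $\ell$, no pair of vertices of this path other than $\{u,v\}$ is related by $F$. The path has no chord in $S$, so its only possible chord in $W$ is $uv$.

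Take the images of this path under $n$ of the maps $y_i$. The edges between different images are exactly the pairs $y_i(u)y_j(v)$ with $i\ne j$. So the images together induce $B^+_{n,\ell}$ if $uv\in E(W)$, and $B^-_{n,\ell}$ otherwise. This is a contradiction.

Hence $G$ contains $mW$. Since $W$ contains some $X\in\mathcal F$, the graph $G$ contains $mX$. ∎

## 4. Towers and the proof of Theorem 2

Let $m\ge2$. Regard the sequences over $\{1,\dots,m\}$ of length at most $r$ as a rooted tree. Its leaves are the sequences of length $r$. Write $\lambda|j$ for the initial segment of $\lambda$ of length $j$.

An *$(m,r)$-tower* in $G$ assigns a nonempty set $K_\sigma\subseteq V(G)$ to each node $\sigma$ so that:

- each $G[K_\sigma]$ is connected;
- for each non-leaf $\sigma$, the sets $K_{\sigma1},\dots,K_{\sigma m}$ are pairwise anticomplete subsets of $K_\sigma$.

**Lemma 6.** For all $n,t,\kappa$ there are $m\ge2$ and $r$ such that every $\kappa$-colourable $P_t$-free graph with an $(m,r)$-tower contains $H_n$.

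*Proof.* Put
$$g=\kappa^2n,\qquad D=2gt,\qquad r=(D+1)^t,\qquad m=(rt)^{g+1}+1.$$
For each node $\sigma$, choose $z_\sigma\in K_\sigma$ outside the sets of its children. This is possible because $K_\sigma$ is connected and $m\ge2$.

For each node $\sigma$ with parent $\sigma'$, a shortest path from $z_\sigma$ to $z_{\sigma'}$ inside $K_{\sigma'}$ has fewer than $t$ vertices. Repeat its last vertex to obtain a sequence $Q_\sigma$ with exactly $t$ terms.

For a leaf $\lambda$, let $w^\lambda_1,\dots,w^\lambda_{rt}$ be the concatenation of $Q_{\lambda|r},Q_{\lambda|(r-1)},\dots,Q_{\lambda|1}$. Consecutive terms are equal or adjacent. Say that a position has *level $j$* if it lies in the block $Q_{\lambda|j}$. Levels do not depend on $\lambda$ and do not increase along the sequence. By construction:

**(4)** *If position $p$ has level $j$, then $w^\lambda_p$ depends only on $\lambda|j$ and lies in $K_{\lambda|(j-1)}$.*

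Fix a leaf $\lambda$. Its sequence includes the $r+1$ distinct vertices $z_{\lambda|j}$, for $0\le j\le r$. Each vertex of the sequence is the last term of a subsequence that starts at position 1 and has consecutive terms adjacent. A shortest such subsequence is an induced path, so it has fewer than $t$ terms.

Suppose that for every position $p$, at most $D$ later positions held neighbours of $w^\lambda_p$. There would then be at most $(D+1)^t=r$ such subsequences with fewer than $t$ terms, a contradiction. So for some $p$, more than $D=2gt$ later positions hold neighbours of $w^\lambda_p$.

These positions occupy at least $2g+1$ levels, none greater than the level of $p$. Take every second one of these levels, starting with the smallest. We obtain positions $p_1,\dots,p_g$, of levels $j_1<\dots<j_g$, such that each $w^\lambda_{p_i}$ is adjacent to $w^\lambda_p$, and
$$j_{i+1}\ge j_i+2\quad(i<g),\qquad \operatorname{level}(p)\ge j_g+2.$$
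Label $\lambda$ with $(p,p_1,\dots,p_g)$.

There are fewer than $m$ possible labels. Working towards the root, give each non-leaf node a label shared by two of its children. Let $(p,p_1,\dots,p_g)$ now denote the label of the root, and let $j_i$ be the level of $p_i$.

Follow nodes with this label from the root to a leaf $\lambda$. For each $e\le g$, the node $\lambda|j_e$ has a second child with this label. Following the label from that child gives a leaf $\lambda_e$ with the same label, such that
$$\lambda_e|j_e=\lambda|j_e,\qquad \lambda_e|(j_e+1)\ne\lambda|(j_e+1).$$
Put $a_i=w^\lambda_{p_i}$ and $b_e=w^{\lambda_e}_p$.

- If $i\le e$, then (4) gives $a_i=w^{\lambda_e}_{p_i}$, so $a_i$ is adjacent to $b_e$.
- If $i>e$, then (4) gives $a_i\in K_{\lambda|(j_e+1)}$ and $b_e\in K_{\lambda_e|(j_e+1)}$. These sets are anticomplete, so $a_i$ and $b_e$ are distinct and nonadjacent.

In particular, no $a_i$ equals any $b_e$. The $a_i$ have pairwise different neighbourhoods, as do the $b_e$, so all $2g$ vertices are distinct.

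In a proper $\kappa$-colouring, some $n$ of the $g$ pairs $(a_i,b_i)$ receive the same ordered pair of colours. These pairs induce $H_n$. ∎

**Proof of Theorem 2.** Take $m$ and $r$ from Lemma 6 with $\kappa=q+1$. We show by induction on $j$ that there is an unavoidable family $\mathcal F_j$ whose members all have an $(m,j)$-tower. Take $\mathcal F_0=\{K_1\}$.

Suppose that $\mathcal F_j$ is given and that its members have at most $p$ vertices. Let $(G,L)$ be a sufficiently large obstruction with $G\in\mathcal C$. By Lemma 5, $G$ contains $mX$ for some $X\in\mathcal F_j$.

Join one vertex of this copy of $mX$ to each of its other vertices by a shortest path in $G$. Since $G$ is connected and $P_t$-free, the union of these paths induces a connected graph with at most $tmp$ vertices. This graph has an $(m,j+1)$-tower: put its whole vertex set at the root, and put the towers of the $m$ copies of $X$ below it. So we may let $\mathcal F_{j+1}$ consist of all graphs with at most $tmp$ vertices that have an $(m,j+1)$-tower.

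Thus every sufficiently large obstruction with graph in $\mathcal C$ has an $(m,r)$-tower. By Lemma 6 it contains $H_n$, contrary to the definition of $\mathcal C$. Hence these obstructions have bounded order. Every threshold in the proof is computable from the preceding ones. ∎

## 5. The finiteness results

In a chain graph, the neighbourhoods of the vertices on each side are linearly ordered by inclusion. Hence a chain graph consists of isolated vertices together with a *blow-up* of a (possibly empty) half graph, in which each vertex is replaced by a nonempty independent set.

Every chain graph $H$ is an induced subgraph of $H_n$ for $n\ge|H|$. Indeed, its vertices can be ordered so that a vertex $a$ of the first side is adjacent to a vertex $b$ of the second exactly when $a$ precedes $b$. Map the $i$th vertex to $a_i$ or $b_i$ according to its side.

**Proof of Corollary 3.** It suffices to bound the order of the obstructions. Part (c) follows at once from Theorem 2.

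For (a), note that $R_s$ is a chain graph, so $H_n$ contains it when $n=3s+2$. Every linked biclique of this width also contains $R_s$. To see this, take:

- the vertices $a_1,\dots,a_s$ and $b_{s+1},\dots,b_{2s}$;
- the neighbour of $a_1$ on path $1$, and the neighbour of $b_{s+1}$ on path $s+1$;
- one internal vertex from each of the paths $2s+1,\dots,3s$.

Since $\ell\ge2$, the last $s+2$ vertices are internal to their paths. The chosen vertices therefore induce $R_s$, and Theorem 2 applies.

For (b), let $a_i'$ be the neighbour of $a_i$ on path $i$. In a linked biclique of width at least three, $a_1'a_1b_3a_2a_2'$ is an induced $P_5$. Apply Theorem 2 with $t=5$ and $n=\max(3,|H|)$. ∎

Theorem 1(a) is Corollary 3(a) with $T=K_{k-1}$ and full lists; the case $k=1$ is trivial.

## 6. Sharpness

Let $P(a,b,c,d)$ be the blow-up of $P_4$ whose independent sets have sizes $a,b,c,d$, in order along the path. Put
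$$D_1=P(2,1,1,2),\qquad D_2=P(2,1,2,1),\qquad D_3=P(1,2,2,1).$$
Thus $D_1$ is an edge with two leaves at each end, $D_2$ is a 4-cycle with two leaves at one vertex, and $D_3$ is $K_{3,3}$ minus an edge.

**Lemma 7.** Every $(K_3,C_5,2P_2,D_1,D_2,D_3)$-free graph is tame.

*Proof.* Odd cycles of length at least seven contain $2P_2$, so the graph is a chain graph. We may ignore isolated vertices. The rest is a blow-up of some $H_g$, with nonempty classes $A_i,B_i$, where $A_i$ is joined to $B_j$ exactly when $i\le j$. If $g\le1$, it is tame.

If $\max(a,b)\ge2$ and $\max(c,d)\ge2$, then $P(a,b,c,d)$ contains $D_1$, $D_2$ or $D_3$. For $1\le i<g$, the four sets
$$B_i,\qquad A_1\cup\dots\cup A_i,\qquad B_{i+1}\cup\dots\cup B_g,\qquad A_{i+1}$$
form a blow-up of $P_4$. So for each such $i$, one of the following holds:

- $i=1$ and $|A_1|=|B_1|=1$;
- $i=g-1$ and $|A_g|=|B_g|=1$.

It follows that $g\le3$. If $g=2$, the graph is complete bipartite with one pendant vertex attached. If $g=3$, then $A_1,B_1,A_3,B_3$ are all singletons. The graph is then the complete bipartite graph with sides $A_1\cup A_2$ and $B_2\cup B_3$, with one pendant vertex attached to each side. In both cases it is tame. ∎

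**Lemma 8.** There are infinitely many 5-critical $(P_8,D_1,D_2,D_3)$-free graphs. There are also infinitely many $K_4$-obstructions whose graphs are $(P_6,D_1,D_2,D_3)$-free.

*Proof.* For even $n\ge2$, we define a graph $\Gamma_n$. Its vertices are $x_i,y_i$ for $0\le i\le n+1$, vertices $z_0,\dots,z_n$, and two vertices $w,w'$. Put
$$V_0=\{x_i,y_i:i\text{ even}\},\quad V_1=\{x_i,y_i:i\text{ odd}\},\quad Q=V_0\cup V_1,\quad Z=\{z_0,\dots,z_n\}.$$
The edges are:

- every $x_iy_i$, and all edges between $V_0$ and $V_1$;
- $z_iy_i$ and $z_ix_{i+1}$ for $0\le i\le n$, together with $z_0x_0$ and $z_ny_{n+1}$;
- $ww'$, and all edges between $\{w,w'\}$ and $Z$.

Let $\Gamma_n'=\Gamma_n-\{w,w'\}$. Let $L$ assign the list $\{1,2\}$ on $V_0$, the list $\{3,4\}$ on $V_1$, and the list $\{1,3\}$ on $Z$.

*The graph $\Gamma_n'$ is not $L$-colourable.* The edge $x_0y_0$ forces $z_0$ to have colour 3. Likewise, $x_{n+1}y_{n+1}$ forces $z_n$ to have colour 1. Let $1\le i\le n$. If $i$ is odd and $z_{i-1}$ has colour 3, then $x_i,y_i,z_i$ have colours $4,3,1$. If $i$ is even and $z_{i-1}$ has colour 1, they have colours $2,1,3$. Since $n$ is even, $z_n$ has colour 3, a contradiction.

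*The graph $\Gamma_n$ is not 4-colourable.* Both $V_0$ and $V_1$ span an edge, so in a 4-colouring we may assume that $V_0$ uses $\{1,2\}$ and $V_1$ uses $\{3,4\}$. After permuting colours within these pairs, $z_0$ has colour 3 and $z_n$ has colour 1. Then $w,w'$ use $\{2,4\}$, and we obtain an $L$-colouring of $\Gamma_n'$, which is impossible.

*Deleting any $z_j$ makes both graphs colourable.* For $i<j$, give $z_i$ colour 3 if $i$ is even and colour 1 if $i$ is odd. For $i>j$, use the opposite rule. For each pair $x_i,y_i$, at most one of the two vertices has a neighbour in $Z$ coloured from their common list. So every pair can be coloured from its list. Finally, give $w,w'$ colours $2,4$.

Consequently, every 5-critical induced subgraph of $\Gamma_n$ includes all of $Z$. So does every minimal induced subgraph of $\Gamma_n'$ that is not $L$-colourable. These subgraphs have unbounded order as $n$ grows, and it remains to check the forbidden graphs. We use three facts:

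(i) $Q$ induces a $P_4$-free graph, being the join of two matchings.

(ii) Each vertex of $Q$ has exactly one neighbour outside $Q$, and it lies in $Z$.

(iii) $Z$ is independent, and the neighbours in $Q$ of each $z_i$ form a clique.

*Paths.* By (iii), the interior of an induced path in $\Gamma_n'$ lies in $Q$. By (i), $\Gamma_n'$ is therefore $P_6$-free.

The vertices $w,w'$ have the same closed neighbourhood. So an induced $P_8$ in $\Gamma_n$ would use exactly one of them, say $w$. Its vertices in $Z$ are adjacent to $w$, so there are at most two. The remaining vertices form at most two subpaths in $Q$. A single subpath has at most three vertices. Two subpaths are anticomplete, so they lie in the same $V_i$ and have at most two vertices each. The path thus has at most seven vertices, a contradiction.

*The graphs $D_2$ and $D_3$.* Suppose that an induced 4-cycle uses $w$. The two neighbours of $w$ on the cycle are nonadjacent, so they lie in $Z$. The opposite vertex lies in $Q$, contrary to (ii). The same applies to $w'$. By (iii), every induced 4-cycle therefore lies in $Q$.

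Every vertex of $D_3$ is on an induced 4-cycle, and $D_3$ contains $P_4$. So (i) excludes $D_3$. In a copy of $D_2$, the cycle lies in $Q$, and by (ii) so does one of the leaves. This gives an induced $P_4$ in $Q$, contrary to (i).

*The graph $D_1$.* Its two central vertices are adjacent, and each has three pairwise nonadjacent neighbours. Neither lies in $Z$, because the neighbourhood of each $z_i$ is a union of two cliques. They are not $w$ and $w'$, because their closed neighbourhoods differ. No edge joins $Q$ to $\{w,w'\}$, so both lie in $Q$. By (ii), each has a leaf in $Q$. This again gives an induced $P_4$ in $Q$. ∎

For $C_5$ we use a reduction of Hell and Huang.

**Lemma 9.** There are infinitely many 5-critical $(P_7,C_5)$-free graphs.

*Proof.* Regard a 3-uniform hypergraph $I$ as an instance of not-all-equal 3-satisfiability with positive literals. Hell and Huang [5, Section 6 of the arXiv version] construct a $(P_7,C_5)$-free graph $G_I$ that is 4-colourable exactly when $I$ is 2-colourable. Each hyperedge $e$ has its own gadget, consisting of two 7-cycles. The gadgets are pairwise disjoint, and deleting the gadget of $e$ leaves $G_{I-e}$.

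Let $I$ be edge-minimal subject to not being 2-colourable. Then a 5-critical induced subgraph of $G_I$ must meet every gadget.

Such an $I$ can have arbitrarily many edges. Indeed, there are non-2-colourable 3-uniform hypergraphs of arbitrarily large girth [3], while 3-uniform hypergraphs without cycles are 2-colourable. ∎

**Proof of Theorem 1(b) and (c).** Let $H$ be triangle-free and not tame. By Lemma 7, $H$ contains some $X\in\{2P_2,C_5,D_1,D_2,D_3\}$. There are infinitely many 5-critical $(P_8,X)$-free graphs: use [6] for $2P_2$, Lemma 9 for $C_5$, and Lemma 8 for the others.

Joining these graphs to $K_{k-5}$ gives $k$-critical graphs. They remain $(P_8,X)$-free, because neither $P_8$ nor $X$ has a dominating vertex. This proves (b).

If $H$ contains a triangle, then by [11] there are infinitely many 4-critical $(P_{11},H)$-free graphs. Together with (a) and (b), this proves (c). ∎

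With lists, the dichotomy for bipartite $H$ holds already at $t=6$, the case considered by Hell and Huang.

**Corollary 10.** Let $H$ be bipartite, $t\ge6$ and $q\ge4$. There are finitely many $(P_t,H)$-free minimal obstructions to list $q$-colouring if and only if $H$ is tame.

*Proof.* If $H$ is tame, apply Corollary 3(a). Otherwise, by Lemma 7, $H$ contains $2P_2$ or some $D_i$. Use the graphs of [6] with all lists equal to $\{1,2,3,4\}$, or the second family in Lemma 8. ∎

## 7. Concluding remarks

Corollary 3 gives polynomial-time certifying algorithms for list $T$-colouring in each of its classes. Test all vertex sets of size at most $N$. If one is uncolourable, it certifies a negative answer. Otherwise the instance is colourable, and a colouring is found by fixing colours one vertex at a time and repeating the test.

Our bound $N$ is very large, and it does not improve the numerical bounds of [5] and [9] in their special cases. Theorem 1(a) holds for every $t$, but for short paths we do not classify the remaining graphs $H$. In particular, we leave open the classification without lists for triangle-free $H$ when $t\in\{6,7\}$, and for $H$ containing a triangle when $5\le t\le10$.
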